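# The noncommutative Noether problem: symplectic reflection groups and a converse in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eshmatov, Futorny, Ovsienko and Schwarz proved that the invariants of the Weyl skew field under a complex reflection group form a Weyl skew field. We extend this to all irreducible symplectic reflection groups of rank at least 3, with seven possible exceptions. Conversely, over an algebraically closed field of characteristic zero, we show that if the invariants of a finite symplectic group form a Weyl skew field, then the quotient variety is Poisson rational. Over $\mathbb Q$, we show that the classical and noncommutative Noether problems are equivalent for regular representations of finite abelian groups.

## 1. Introduction

Let $k$ be a field of characteristic $0$. Let $A_n$ be the $n$-th Weyl algebra and $F_n=F_n(k)$ its skew field of fractions. The generators of $A_n$ span a symplectic space $V$, and $\mathrm{Sp}(V)$ acts on $F_n$.

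For a finite group $\Gamma\subset \mathrm{Sp}(V)$, we say that *NNP holds* (the noncommutative Noether problem has a positive answer) if $F_n^\Gamma\cong F_n$ as $k$-algebras. For a faithful representation $U$ of a finite group $G$, "NNP holds for $U$" refers to $V=U\oplus U^*$. We write $k(G)$ for the field of invariants of the regular representation.

### Previous results

* NNP holds for finite subgroups $K\subset \mathrm{SL}_2(\mathbb C)$ (Alev–Dumas [AD1]) and for the wreath products $K\wr S_n$ (see Gordon [Go]). It holds when $U$ is two-dimensional or a sum of one-dimensional representations [AD2].
* The main theorem of [EFOS] is that NNP holds for all complex reflection groups.
* Futorny and Schwarz [FS] generalized this: NNP holds for $U$ whenever $U/G$ is rational. Their theorem applies only to groups preserving a Lagrangian subspace of $V$.
* Tikaradze [Ti] proved the best known converse. If NNP holds for $U$ over $\mathbb C$, then the reductions of $U/G$ to algebraically closed fields of *large positive characteristic* are stably rational.
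* Schwarz [S1] conjectured that $V/\Gamma$ is *Poisson rational* for every symplectic reflection group, meaning that $k(V)^\Gamma\cong k(V)$ as Poisson fields. He proved this for complex reflection groups and for $K\wr S_n$.

### New results

A *symplectic reflection group* of rank $n$ is a finite subgroup of $\mathrm{Sp}_{2n}(\mathbb C)$ generated by elements $g$ with $\operatorname{rank}(g-1)=2$. It is *irreducible* if it preserves no proper nonzero symplectic subspace. For finite groups $[K,K]\subset H\subset K\subset \mathrm{SL}_2(\mathbb C)$, put
$$G_n(K,H)=\{(k_1,\dots,k_n)\sigma\in K\wr S_n:\ k_1\cdots k_n\in H\}.$$

By Cohen's classification ([Co], summarized in [BST]), an irreducible group of rank $n\ge3$ is one of the following:

* a complex reflection group;
* a group $G_n(K,H)$;
* one of seven exceptional groups, of ranks $3,3,4,4,4,4,5$.

For nonabelian $K$ and $n\geq 2$, the group $G_n(K,H)$ acts irreducibly on $\mathbb C^{2n}$, so [FS] does not apply.

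**Theorem A.** *Let $k=\mathbb C$. NNP holds for all $G_n(K,H)$ with $n\ge2$, and for every subgroup of $K\wr S_2$ containing $\{\pm1\}^2$.*

*Consequently, NNP holds for every irreducible symplectic reflection group of rank $\ne2$, except possibly the seven exceptional groups. In particular it holds for all irreducible groups of rank $\geq 6$. It also holds for products of these groups.*

For a variety $X$, let $E(X)$ be the skew field of fractions of the ring of differential operators on $k(X)$.

**Theorem B.** *Let $k$ be algebraically closed, and let $X,Y$ be varieties of dimension $n$. Let $\Gamma$ be trivial, or let $X=\mathbb A^n$ and let $\Gamma\subset\mathrm{Sp}_{2n}(k)$ be finite. If $E(Y)\cong E(X)^\Gamma$ as $k$-algebras, then*
$$k(T^*Y)\cong k(T^*X)^\Gamma\quad\text{as Poisson fields over }k.$$
*In particular, $E(X)\cong E(Y)$ implies that $X\times\mathbb A^n$ and $Y\times \mathbb A^n$ are birational. Also, NNP for $\Gamma$ implies that $V/\Gamma$ is Poisson rational.*

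Unlike the theorem of [Ti], this gives a conclusion in characteristic zero, and it preserves the Poisson bracket. The new ingredient is a degree bound independent of $p$. Theorems A and B together prove Schwarz's conjecture for all the groups in Theorem A. We also obtain a criterion for arbitrary finite groups.

**Corollary.** *Let $k$ be algebraically closed and $G$ a finite group. The following are equivalent.*

1. *$k(G)$ is stably rational.*
2. *NNP holds for some faithful symplectic representation of $G$.*
3. *For every faithful symplectic representation $V$, NNP holds for $V^{\oplus r}$ for all large $r$.*

*Moreover, if NNP holds for a linear representation $U$ of dimension $n$, then $U/G\times\mathbb A^n$ is rational.*

The last theorem concerns fields that need not be algebraically closed, including Noether's original setting.

**Theorem C.** *(a) Let $k$ be any field of characteristic $0$, and let $T$ be a $k$-torus of dimension $n$. If $E(T)\cong F_n(k)$, then $T$ is retract rational.*

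*(b) Let $k=\mathbb Q$ and let $G$ be a finite abelian group. The following are equivalent: NNP holds for the regular representation; NNP holds for some faithful linear representation; $\mathbb Q(G)$ is rational.*

By the theorem of Plans [Pl] on $\mathbb Q(C_n)$, it follows that for the cyclic permutation action, $F_n(\mathbb Q)^{C_n}\cong F_n(\mathbb Q)$ if and only if, for some $m$,
$$n\ \big|\ 2^2\cdot3^m\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot37\cdot41\cdot43\cdot61\cdot67\cdot71 .$$
The first failure is at $n=8$. It is not detected by rationality modulo $p$, since $\mathbb F_p(C_8)$ is rational for all odd $p$ [Le]. We detect it by the Galois action on $K_1$ of the skew field.

We do not settle the seven exceptional groups or the remaining groups of rank 2. Nor do we decide whether NNP for $U$ forces $U/G$ to be rational rather than stably rational, a question raised in [S2].

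## 2. Conventions

Varieties are geometrically integral. Let $x_1,\dots,x_n$ be a transcendence basis of $k(X)$, and let $\partial_i=\partial/\partial x_i$. We write
$$D(X)=k(X)\langle\partial_1,\dots,\partial_n\rangle,\qquad E(X)=\operatorname{Frac}D(X).$$
Thus $E(X)$ is a birational invariant and $E(\mathbb A^n)=F_n$. The Poisson field $k(T^*X)$ is $k(X)(\xi_1,\dots,\xi_n)$ with the canonical bracket, $\{\xi_i,x_j\}=\delta_{ij}$.

We use four standard facts.

**(2.1)** If a finite group $G$ acts on an Ore domain $R$ over $k$, then $R^G$ is an Ore domain and $\operatorname{Frac}(R^G)=(\operatorname{Frac}R)^G$ [Fa].

**(2.2)** If $G$ acts faithfully on $k(X)$, then $E(X)^G=E(X/G)$ [FS]. Indeed, if the $x_i$ are chosen invariant, then so are the $\partial_i$, and hence $D(X)^G=D(X/G)$.

**(2.3)** The ring $E(X)\otimes_k E(Y)$ is a localization of $D(X)\otimes_k D(Y)$. It is an Ore domain with skew field of fractions $E(X\times Y)$. The same holds for more factors.

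**(2.4)** (No-name lemma.) If $U,U'$ are faithful representations of $G$, then $U/G$ and $U'/G$ are stably birational.

## 3. Proof of Theorem A

Here $k=\mathbb C$. We first prove an equivariant refinement of the theorem of [AD1].

**Lemma 3.1.** *Let $K\subset \mathrm{SL}_2(\mathbb C)$ be finite and let $H\subset K$ be normal. Assume that $-1\in H$ or that $K/H$ is abelian. Then there are a rational curve $X$ with a faithful action of $K/H$ and a $K/H$-equivariant isomorphism $F_1^H\cong E(X)$.*

*Proof.* Let $x,y$ generate $A_1$, with $[y,x]=1$.

*Case 1: $K$ is cyclic.* After conjugation, $K$ is diagonal, so its action is induced from $\mathbb A^1$. Take $X=\mathbb A^1/H$ and use (2.2).

*Case 2: $-1\in H$.* Put $t=yx^{-1}$ and $\eta=-x^2/2$. Then $[\eta,t]=1$ and
$$x^2=-2\eta,\qquad yx=-2t\eta,\qquad xy=-2t\eta-1,\qquad y^2=t\cdot xy.$$
Hence $F_1^{\{\pm1\}}$ is the skew field of fractions of $R=\mathbb C(t)\langle\eta\rangle\cong D(\mathbb P^1)$.

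If $g(x)=ax+by$ and $g(y)=cx+dy$, then $g(t)=(c+dt)(a+bt)^{-1}$. The displayed formulas show that $g(\eta)\in\mathbb C(t)\eta+\mathbb C(t)$. So $K/\{\pm1\}$ acts on $R$, preserves the order filtration, and acts faithfully on $\mathbb C(t)$.

Choose a nonconstant invariant $s\in\mathbb C(t)$, and let $\partial=d/ds\in\mathbb C(t)\eta$. For $f\in\mathbb C(t)$ we have
$$[g\partial,f]=g[\partial,g^{-1}f]=df/ds.$$
Thus $g\partial-\partial\in\mathbb C(t)$. Let $\partial'$ be the average of the elements $g\partial$. Then $\partial'$ is invariant, $[\partial',f]=df/ds$, and $R=\mathbb C(t)\langle\partial'\rangle$.

In this presentation the action on $R$ is the one induced from $\mathbb P^1$. Take $X=\mathbb P^1/H$ and use (2.2).

*Case 3: $K$ is not cyclic, $-1\notin H$, and $K/H$ is abelian.* Since $-1$ is the only involution of $\mathrm{SL}_2$, the order of $H$ is odd. The commutator subgroups of the binary tetrahedral, octahedral and icosahedral groups contain $-1$. So $K$ is binary dihedral, of order $4m$ say, and $[K,K]$ has order $m$.

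It follows that $m=2r+1$ is odd and $H=[K,K]$. After conjugation, $H$ is the diagonal subgroup of order $m$. The quotient $K/H$ is cyclic of order 4, generated by $j\colon x\mapsto y,\ y\mapsto -x$.

Put $z=xy+\frac12$. Then $j(z)=-z$, and $xf(z)=f(z-1)x$ for every rational function $f$. With $q(z)=\prod_{i=0}^{r-1}(z-i-\frac12)$, we have
$$x^my^m=\prod_{i=0}^{m-1}\left(z-i-\tfrac12\right)=(-1)^r\,q(z)\,q(m-z)\left(z-\tfrac m2\right).$$
In particular, $F_1^H$ is generated by $z$ and $x^m$. Choose $c\in\mathbb C$ with $c^2=(-1)^r/m$, and set
$$x'=c\,q(z)^{-1}x^m,\qquad y'=j(x')=c\,q(-z)^{-1}y^m .$$
Then $x'y'=z/m-\frac12$. Since $m$ is odd, $j(y')=-x'$, so applying $j$ gives $y'x'=z/m+\frac12$.

Hence $[y',x']=1$, and $x',y'$ generate $F_1^H$. Thus $F_1^H$ is a Weyl skew field on which $K/H$ acts as a cyclic subgroup of $\mathrm{SL}_2$. Case 1 now applies. ∎

*Proof of Theorem A.* Let $K,H,X$ be as in Lemma 3.1, and put $\bar K=K/H$. By (2.1) and (2.3),
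$$F_n^{H^n}=\operatorname{Frac}\big((F_1^H)^{\otimes n}\big)\cong E(X^n).$$
This isomorphism is equivariant for $\bar K\wr S_n$. So if $H^n\subset\Gamma\subset K\wr S_n$ and $\bar\Gamma=\Gamma/H^n$, then (2.2) gives
$$F_n^\Gamma\cong E(X^n/\bar\Gamma).$$
It remains to show that $X^n/\bar\Gamma$ is rational.

For $n\le 2$ this follows from the theorems of Lüroth and Castelnuovo. Taking $n=1$ and $H=K$ covers the groups of rank 1. Taking $n=2$ and $H=\{\pm1\}$ covers the stated subgroups of $K\wr S_2$.

Now let $\Gamma=G_n(K,H)$ with $n\geq2$. Then $\bar\Gamma=N\rtimes S_n$, where $N$ is the kernel of the product map $\bar K^n\to\bar K$. The finite abelian group $\bar K\subset\mathrm{PGL}_2(\mathbb C)$ is cyclic or a Klein four-group.

If $\bar K$ is cyclic of order $d$, then in suitable coordinates $\bar\Gamma$ is the complex reflection group $G(d,d,n)$. The quotient is rational by the Chevalley–Shephard–Todd theorem.

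If $\bar K$ is a four-group, then $X\to X/\bar K$ has three branch points. Choose a coordinate $s$ on $X/\bar K$ in which they are $0,1,\infty$. Then $\mathbb C(X)=\mathbb C(\sqrt s,\sqrt{s-1})$, and
$$\mathbb C(X^n)^N=\mathbb C(s_1,\dots,s_n,\alpha,\beta),\qquad \alpha=\prod_i\sqrt{s_i},\quad\beta=\prod_i\sqrt{s_i-1}.$$
The group $S_n$ fixes $\alpha$ and $\beta$. So $\mathbb C(X^n)^{\bar\Gamma}$ is generated by $\alpha,\beta$ and the elementary symmetric functions $\sigma_1,\dots,\sigma_n$ of the $s_i$. We have
$$\alpha^2=\sigma_n,\qquad\beta^2=\sigma_n-\sigma_{n-1}+\dots+(-1)^n.$$
Hence this field is generated by the $n$ elements $\sigma_1,\dots,\sigma_{n-2},\alpha,\beta$, and it is rational.

Complex reflection groups are covered by [EFOS], and products by (2.1) and (2.3). The remaining assertions follow from Cohen's classification. ∎

## 4. A height on the Weyl skew field

Let $\kappa$ be a field of any characteristic, $A=A_n(\kappa)$ and $F=\operatorname{Frac}A$. The total degree on $A$ extends to $F$ by $\deg(Q^{-1}P)=\deg P-\deg Q$, and $-\deg$ is a valuation.

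Let $N$ be a finitely generated torsion left $A$-module. For a good filtration $(N_d)$ with respect to the total degree,
$$\dim N_d=e(N)\,\frac{d^{2n-1}}{(2n-1)!}+O(d^{2n-2}).$$
The integer $e(N)\geq0$ is independent of the filtration and additive in exact sequences. Also $e(A/AQ)=\deg Q$.

Let $\Lambda=A^r\subset F^r$, viewed as row vectors. For a matrix $m\in M_r(F)$, define
$$\mu(m)=e\big((\Lambda+\Lambda m)/\Lambda\big),\qquad h(m)=\mu(m)+\max\big(0,\max_{i,j}\deg m_{ij}\big).$$
For $r=1$ this defines $h$ on $F$. The *degree* of a commutative rational function $f/g$ in lowest terms means $\max(\deg f,\deg g)$.

**Lemma 4.1.**

1. *$h(mm')\le h(m)+h(m')$.*
2. *$h(m)\le\sum_{i,j}h(m_{ij})$ and $h(\operatorname{tr}m)\le r\,h(m)$.*
3. *$h(Q^{-1}P)\le\max(\deg P,\deg Q)$.*
4. *If $\operatorname{char}\kappa=p$ and $c$ is a rational function of degree $d$ in $2n$ variables, then $h\big(c(x_1^p,\dots,x_n^p,\partial_1^p,\dots,\partial_n^p)\big)=pd$.*

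*Proof.* In (1) and (2), the inequalities for the degree terms hold because $-\deg$ is a valuation. It remains to treat $\mu$.

(1) Right multiplication by $m'$ maps $(\Lambda+\Lambda m)/\Lambda$ onto $(\Lambda+\Lambda m'+\Lambda mm')/(\Lambda+\Lambda m')$. Hence $\mu(mm')\le\mu(m)+\mu(m')$.

(2) The first inequality follows from $\Lambda+\Lambda m\subset\bigoplus_j(A+\sum_iAm_{ij})$. For the second, note that $A+A\operatorname{tr}m\subset A+\sum_iAm_{ii}$. Each $(A+Am_{ii})/A$ is a subquotient of $(\Lambda+\Lambda m)/\Lambda$.

(3) The module $(A+AQ^{-1}P)/A$ is a quotient of $A/AQ$. So $\mu(Q^{-1}P)\le\deg Q$.

(4) Write the element as $f/g$, with $f,g$ coprime in the centre $\kappa[x^p,\partial^p]$. The algebra $A$ is free over this factorial ring. So for $a\in A$, we have $af/g\in A$ if and only if $a\in Ag$. Hence $\mu(f/g)=\deg g$ and $h(f/g)=\max(\deg f,\deg g)$. These degrees are taken in $A$, and their maximum is $pd$. ∎

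By (1) and (4), if $a^p$ is central, then its degree as a function of $x^p,\partial^p$ is at most $h(a)$. This is the source of the uniform bound below.

## 5. Proof of Theorem B

Reduction of such isomorphisms modulo $p$ was used by Premet [Pr] and Tikaradze [Ti]. The use of centres, of commutators modulo $p^2$, and of ultraproducts comes from the work of Tsuchimoto [Ts] and Belov-Kanel–Kontsevich [BK] on $A_n$.

Until §5.3, $k$ is any field of characteristic $0$. Let $X,Y,\Gamma$ be as in Theorem B, and fix an isomorphism $\Phi\colon E(Y)\to E(X)^\Gamma$.

### 5.1. Models and their reductions

Write $k(X)=k(x_1,\dots,x_n)(t)$, where $t$ is a root of a monic, absolutely irreducible polynomial $g\in k[x][\tau]$. Let $r$ be its degree in $\tau$ and $\delta$ its discriminant. For $X=\mathbb A^n$ take $g=\tau-1$, so that $r=1$ and $\delta=1$. Similarly write $k(Y)=k(y_1,\dots,y_n)(u)$. Let $\eta_i$ be the fibre coordinates on $T^*Y$.

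Let $S\subset k$ be a finitely generated subring containing the coefficients of both equations, the matrix entries of $\Gamma$, and $1/(2|\Gamma|)$. For a commutative $S$-algebra $R$, put
$$\mathcal D_{X,R}=\big(R[x,\delta^{-1}][\tau]/(g)\big)\langle\partial_1,\dots,\partial_n\rangle,$$
and define $\mathcal D_{Y,R}$ likewise. These algebras are finitely presented and flat over $R$.

We will enlarge $S$ finitely many times. First invert an element so that the following hold under every homomorphism from $S$ to a field: both equations stay absolutely irreducible (Bertini–Noether), both discriminants stay nonzero, and $\Gamma$ stays faithful.

Let $\pi\colon S\to\mathbb Z/p^2$ be a homomorphism. The skew field $E_\pi=\operatorname{Frac}\mathcal D_{X,\mathbb F_p}$ has dimension $p^{2n}$ over its centre
$$Z=Z_0(t^p),\qquad Z_0=\mathbb F_p(x^p,\partial^p).$$
There is an isomorphism [BMR]
$$\iota\colon\mathbb F_p(T^*X)\to Z,\qquad x_i\mapsto x_i^p,\quad t\mapsto t^p,\quad\xi_i\mapsto\partial_i^p.$$
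It is $\Gamma$-equivariant, because for odd $p$ the map $v\mapsto v^p$ is $\mathbb F_p$-linear on the span of the $x_i,\partial_i$. So $\Gamma$ acts faithfully on $Z$. By Galois descent, $E_\pi^\Gamma$ has centre $Z^\Gamma$ and has dimension $p^{2n}$ over it.

If $f\in\mathcal D_{X,\mathbb Z/p^2}$ is central and nonzero modulo $p$, then $f^p$ is a central non-zero-divisor. Inverting all such $f^p$ gives a flat $\mathbb Z/p^2$-algebra $\tilde E_\pi$ with $\tilde E_\pi/p=E_\pi$. Every element of $\tilde E_\pi$ that is nonzero modulo $p$ is a unit.

For $a,b\in Z$ with lifts $\tilde a,\tilde b\in\tilde E_\pi$, the formula
$$[\tilde a,\tilde b]=-p\{a,b\}$$
defines an alternating biderivation of $Z$. We have $[\partial_i^p,x_j^p]\equiv p!\,\delta_{ij}\equiv-p\,\delta_{ij}\pmod{p^2}$, and $Z/Z_0$ is separable. So this bracket corresponds under $\iota$ to the canonical one.

**Specialization of identities.** Consider an identity in $E(X)$ involving sums, products and inverses of finitely many fractions. By the Ore construction, it follows from finitely many identities in $\mathcal D_{X,k}$ and the invertibility of finitely many nonzero elements of $\mathcal D_{X,k}$.

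Enlarge $S$ so that these data are defined over $S$, and so that each of those nonzero elements has a coefficient in $S^\times$ after clearing powers of $\delta$. Then the identity holds in $\tilde E_\pi$ for every $\pi$.

### 5.2. The isomorphism of centres has bounded degree

Let $\mathcal A$ be the list of the $2n+1$ elements $\Phi(y_i),\Phi(u),\Phi(\partial/\partial y_i)$. Fix an expression for each as a fraction.

**Proposition 5.1.** *For a suitable $S$ and every $\pi\colon S\to\mathbb Z/p^2$, the elements $a\in\mathcal A$ have reductions $a_\pi\in E_\pi$ with the following properties.*

1. *Each $a_\pi^p$ lies in $Z$. Sending $y_i,u,\eta_i$ to the corresponding functions $\iota^{-1}(a_\pi^p)$ defines a Poisson isomorphism*
$$\varphi_\pi\colon\mathbb F_p(T^*Y)\to\mathbb F_p(T^*X)^\Gamma.$$
2. *Write $\iota^{-1}(a_\pi^p)=\sum_{j<r}c_jt^j$ with $c_j\in\mathbb F_p(x,\xi)$. The degrees of the $c_j$ are bounded independently of $p$ and $\pi$.*

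*Proof.* (1) The $S$-algebra $\mathcal D_{X,S}^\Gamma$ is finitely generated. For $\Gamma\neq1$ this follows from Noether's finiteness theorem, applied to the associated graded algebra. Since $|\Gamma|\in S^\times$, its generators still generate the invariants after any base change.

Specialize the following finitely many identities:

* the defining relations of $\mathcal D_{Y,S}$, evaluated at the $\Phi$-images of its generators;
* the $\Gamma$-invariance of these images;
* an expression $\Phi(Q)^{-1}\Phi(P)$, with $P,Q\in\mathcal D_{Y,k}$, for each generator of $\mathcal D_{X,S}^\Gamma$.

We obtain a homomorphism $\tilde\Phi_\pi\colon\mathcal D_{Y,\mathbb Z/p^2}\to\tilde E_\pi^\Gamma$, with reduction $\Phi_\pi\colon\mathcal D_{Y,\mathbb F_p}\to E_\pi^\Gamma$. The skew field generated by the image of $\Phi_\pi$ contains $\mathcal D_{X,\mathbb F_p}^\Gamma$. It is therefore all of $E_\pi^\Gamma$, since every element of $E_\pi$ has a central invariant denominator.

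The algebra $\mathcal D_{Y,\mathbb F_p}$ is free of rank $p^{2n}$ over its centre $C$. By the previous paragraph, $\Phi_\pi(C)$ is central in $E_\pi^\Gamma$. Let $Z'\subset Z^\Gamma$ be its field of fractions.

The $Z'$-span of the image of $\Phi_\pi$ is a domain of dimension at most $p^{2n}$ over $Z'$. Hence it is a skew field, and so it equals $E_\pi^\Gamma$. Comparing dimensions gives $Z'=Z^\Gamma$.

Since $C$ is an affine domain of dimension $2n=\operatorname{trdeg}Z^\Gamma$, the map $\Phi_\pi$ is injective on $C$. This gives the isomorphism $\varphi_\pi$. It is Poisson because $\tilde\Phi_\pi$ preserves commutators.

(2) Comparing principal symbols shows that $1,t,\dots,t^{r-1}$ is a basis of $D(X)$ as a left $k(x)\langle\partial\rangle$-module. So these elements are left linearly independent over $F_n$. Right multiplication by a nonzero element of $D(X)$ is an injective $F_n$-linear endomorphism of their span, and hence a bijection. So the span is all of $E(X)$.

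The formula
$$t^ia=\sum_j\rho(a)_{ij}\,t^j\tag{5.1}$$
therefore defines a ring homomorphism $\rho\colon E(X)\to M_r(F_n)$. In the same way we obtain $\rho_\pi\colon E_\pi\to M_r(F_n(\mathbb F_p))$.

Specialize the identities (5.1) for $a\in\mathcal A$ and for $a=t$. The entries of $\rho_\pi(a_\pi)$ and $\rho_\pi(t)$ are then reductions of fixed fractions. By Lemma 4.1(2),(3), these matrices have height at most some constant $B$ independent of $\pi$. By Lemma 4.1(1),(2),
$$h\big(\operatorname{tr}\rho_\pi(a_\pi^p\,t^{pj})\big)\le r^2Bp\qquad(0\le j<r).\tag{5.2}$$

We claim that $\operatorname{tr}\rho_\pi(z)=\operatorname{Tr}_{Z/Z_0}(z)$ for $z\in Z$. Let $Z_1=\mathbb F_p(x,\partial^p)$, which is a commutative field. Then $\rho_\pi(z)$ is the matrix of multiplication by $z$ on $Z_1(t)$ over $Z_1$. Since $t$ is separable over $Z_1$, we have $Z_1(t)=Z_1(t^p)$. Since $Z_1/Z_0$ is purely inseparable and $Z/Z_0$ is separable, this field is $Z_1\otimes_{Z_0}Z$. The claim follows.

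Put $f=\iota^{-1}(a_\pi^p)$. By (5.2) and Lemma 4.1(4), the traces $\operatorname{Tr}(ft^j)\in\mathbb F_p(x,\xi)$ have degree at most $r^2B$. The coefficients $c_i$ solve the linear system
$$\sum_i c_i\operatorname{Tr}(t^{i+j})=\operatorname{Tr}(ft^j)\qquad(0\le j<r).$$
Its matrix is the reduction of a fixed matrix over $S[x]$ with determinant $\delta$. Cramer's rule gives the bound. ∎

### 5.3. Return to characteristic zero

Now let $k$ be algebraically closed. By Cassels' embedding theorem [Ca], for each nonzero $s\in S$ there are infinitely many primes $p$ and embeddings $S\to\mathbb Z_p$ under which $s$ is a unit. Since $S$ is a countable domain, we can choose homomorphisms $\pi_\nu\colon S\to\mathbb Z/p_\nu^2$, for $\nu\in\mathbb N$, such that each nonzero $s\in S$ is a unit for all but finitely many $\nu$.

Let $\Omega$ be a nonprincipal ultraproduct of the fields $\mathbb F_{p_\nu}$. Then $S$ embeds in $\Omega$.

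By Proposition 5.1(2), the functions $\varphi_{\pi_\nu}(y_i)$, $\varphi_{\pi_\nu}(u)$, $\varphi_{\pi_\nu}(\eta_i)$ are described by a fixed finite number of coefficients. The classes of these coefficients in $\Omega$ define elements
$$\bar y_i,\ \bar u,\ \bar\eta_i\in\Omega(T^*X).$$
These elements are $\Gamma$-invariant, satisfy the equation of $Y$, and satisfy the canonical bracket relations. Indeed, each of these conditions is a finite set of polynomial identities in the coefficients.

The bracket relations force the Jacobian of the $\bar y_i,\bar\eta_i$ to be nonzero. We thus obtain a dominant, $\Gamma$-invariant, Poisson rational map $T^*X\dashrightarrow T^*Y$ over $\Omega$. Let $d$ be its degree.

This map is defined over a finitely generated $S$-algebra $S'\subset\Omega$. After enlarging $S'$, it restricts to a finite étale morphism of degree $d$ between open subschemes that are dense in every fibre over $\operatorname{Spec}S'$. Every specialization of $S'$ to a field then gives a $\Gamma$-invariant Poisson rational map of degree $d$.

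Since $S'$ is finitely presented over $S$, the inclusion $S'\subset\Omega$ is induced by $S$-homomorphisms $S'\to\mathbb F_{p_\nu}$, defined for $\nu$ in a set belonging to the ultrafilter. After shrinking this set, they specialize our map to $\varphi_{\pi_\nu}$. By Proposition 5.1(1), $d=|\Gamma|$.

Finally, $S'\otimes_Sk$ is a nonzero finitely generated $k$-algebra. By the Nullstellensatz, the inclusion $S\subset k$ extends to a homomorphism $S'\to k$. Specializing gives a Poisson embedding $k(T^*Y)\to k(T^*X)$ of degree $|\Gamma|$ with image in $k(T^*X)^\Gamma$. The image is therefore equal to $k(T^*X)^\Gamma$. This proves Theorem B. ∎

## 6. Proof of the Corollary

We need a no-name lemma for symplectic representations. Its proof is the usual device of absorbing a connection into the momenta.

**Proposition 6.1.** *Let $U$ be a faithful representation of $G$ of dimension $n$, and let $V$ be a symplectic representation of dimension $2m$. For the action on $U\oplus U^*\oplus V$,*
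$$F_{n+m}^G\cong E(U/G\times\mathbb A^m).$$

*Proof.* Put $L=k(U)$, $L_0=L^G$ and $R=D(U)\otimes A_m$, so that $\operatorname{Frac}R=F_{n+m}$. By Galois descent, $(L\otimes V)^G$ is a symplectic $L_0$-space spanning $L\otimes V$. A symplectic basis $w_1,\dots,w_{2m}$ of it generates a $k$-algebra $B\cong A_m$ with $L\otimes B=L\otimes A_m$.

Let $\partial_i$ be the derivations attached to a transcendence basis of $L_0$. They are $G$-invariant. Since the commutators $[w_a,w_b]$ are constants, the $L_0$-linear map $w_a\mapsto[\partial_i,w_a]$ lies in $\mathfrak{sp}_{2m}(L_0)$. Hence it equals $\operatorname{ad}q_i$ for a unique $q_i$ in the $L_0$-span $\mathfrak q$ of the elements $w_aw_b+w_bw_a$.

The invariant elements $\partial_i'=\partial_i-q_i$ commute with $B$ and act on $L$ as $\partial_i$. Each $[\partial_i',\partial_j']$ lies in $\mathfrak q$ and commutes with $B$, so it is zero. The monomials in the $\partial'_i$ form a basis of $R$ over $L\otimes B$. Therefore
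$$R=L\langle\partial_1',\dots,\partial_n'\rangle\otimes B\cong D(U)\otimes A_m,$$
where $G$ now acts trivially on the second factor. Apply (2.2). ∎

*Proof of the Corollary.* If (2) holds for $V$, then $V/G$ is rational by Theorem B. So (1) holds by (2.4).

Assume (1), and let $V$ be a faithful symplectic representation of dimension $2m$. The subspaces $\{(v,\pm\sqrt{-1}\,v)\}$ are complementary invariant Lagrangians in $V\oplus V$. By Proposition 6.1, the skew field of invariants for $V^{\oplus r}$, $r\geq2$, is $E(V/G\times\mathbb A^{m(r-2)})$. By (2.4), this is a Weyl skew field for large $r$. So (1) implies (3), and clearly (3) implies (2).

The last assertion is Theorem B with $X=U/G$, $Y=\mathbb A^n$ and $\Gamma=1$, combined with (2.2). ∎

## 7. Proof of Theorem C

The argument for (a) is a noncommutative version of Swan's use of units and divisors [Sw].

### 7.1. Divisors of the Weyl algebra

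Let $L$ be a field of characteristic $0$, $A=A_n(L)$ and $F=\operatorname{Frac}A$. Let $\mathcal T$ be the category of finitely generated torsion left $A$-modules. Call such a module *small* if its Gelfand–Kirillov dimension is at most $2n-2$, that is, if $e(N)=0$.

Since $e$ is additive, every object in the quotient of $\mathcal T$ by the small modules has finite length. The simple objects of this quotient are represented by the *critical* modules: those that are not small, but all of whose proper quotients are small. A critical module has no nonzero small submodule. Two critical modules represent the same simple object exactly when they have isomorphic nonzero submodules.

Let $\operatorname{Div}(A)$ be the Grothendieck group of the quotient category. It is free abelian on the simple objects. Put
$$M(F)=F^\times/L^\times[F^\times,F^\times].$$

**Lemma 7.1.** *The map $a\mapsto[A/Aa]$, for $0\neq a\in A$, induces an isomorphism $M(F)\cong\operatorname{Div}(A)$.*

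*Proof.* Quillen's localization theorem [Qu, §5] gives an exact sequence
$$G_1(A)\to K_1(F)\to K_0(\mathcal T)\to G_0(A)\to K_0(F).$$
Here $K_1(F)=F^\times/[F^\times,F^\times]$, and the boundary map sends $a$ to $[A/Aa]$, up to a sign convention. Since $\operatorname{gr}A$ is a polynomial ring, extension of scalars gives $K_i(L)\cong G_i(A)$ [Qu, §6, Theorem 7]. Hence $M(F)\cong K_0(\mathcal T)$.

It remains to show that a small module $N$ has class zero in $K_0(\mathcal T)$. We adapt Quillen's proof of Gersten's conjecture.

Let $V\subset A$ be the span of the generators. Choose a nonzero $\lambda\in V^*$ outside the characteristic variety of $N$, which is a proper closed cone. Let $B$ be the subalgebra generated by $\ker\lambda$.

The line through $\lambda$ meets the characteristic variety only at $0$. So $\operatorname{gr}N$ is finite over $\operatorname{gr}B=\operatorname{Sym}(\ker\lambda)$, and $N$ is finitely generated over $B$. Since $B$ has Gelfand–Kirillov dimension $2n-1$, every element of $N$ is killed by a nonzero element of $B$. Thus $A\otimes_BN\in\mathcal T$.

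Take $v\in V\setminus\ker\lambda$. Then $[v,B]\subset B$ and $A=\bigoplus_{i\geq 0} v^iB$. We get an exact sequence
$$0\to A\otimes_BN\to A\otimes_BN\to N\to0,$$
whose first map is $a\otimes w\mapsto av\otimes w-a\otimes vw$. Hence $[N]=0$. ∎

Now let $R=A[x_1^{-1},\dots,x_n^{-1}]$. Define small modules, critical modules and $\operatorname{Div}(R)$ in the same way, using Gelfand–Kirillov dimension over $R$.

**Lemma 7.2.** *The group $\operatorname{Div}(R)$ is free on the simple objects. Localization gives a surjection $\operatorname{Div}(A)\to\operatorname{Div}(R)$ whose kernel has basis $[A/Ax_1],\dots,[A/Ax_n]$.*

*Proof.* Put $x=x_1\cdots x_n$. If $(N_d)$ is a good filtration of $N$, then the spaces $x^{-d}N_{(n+1)d}$ filter $R\otimes_AN$ compatibly with the generators $x_i^{\pm1},\partial_i$. So localization does not increase dimension. It preserves dimension when $N$ has no $x$-torsion. Moreover, every finitely generated torsion $R$-module is a localization of an object of $\mathcal T$.

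Each $A/Ax_i$ is critical, because it has $e=1$ and its associated graded module is a polynomial ring. It is $x_i$-torsion and has no $x_j$-torsion for $j\neq i$. These modules therefore give $n$ distinct simple objects, all killed by localization.

Let $N$ be a critical $A$-module. If $N$ has $x_i$-torsion, there is a nonzero map $A/Ax_i\to N$. This map is injective, so $[N]=[A/Ax_i]$.

Otherwise $N$ is an essential $A$-submodule of $R\otimes_A N$. The latter is critical, since its proper quotients are localizations of proper quotients of $N$. If two such localizations have isomorphic nonzero submodules, then by essentiality so do the original modules.

So localization maps the remaining simple objects injectively to simple objects. Localizing composition series shows that every object over $R$ has finite length and that every simple object arises in this way. ∎

### 7.2. Proof of (a)

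Let $L/k$ be a finite Galois extension splitting $T$, with group $\Pi$. Let $\hat T$ be the character lattice. We use Saltman's criterion [Sa, Theorem 3.14]: $T$ is retract rational if there is an exact sequence of $\Pi$-lattices
$$0\to\hat T\to P\to I\to0$$
in which $P$ is a permutation lattice and $I$ is a direct summand of a permutation lattice.

The $\Pi$-module $M=M(E(T)\otimes_kL)$ depends only on the $k$-algebra $E(T)$. We describe it in two ways.

First, $E(T)\cong F_n(k)$. The group $\Pi$ acts on $A_n(k)\otimes_k L$ and permutes the simple objects. By Lemma 7.1, $M$ is a permutation module, of possibly infinite rank.

Second, a basis $x_1,\dots,x_n$ of $\hat T$ identifies the ring of regular differential operators on $T_L$ with $R$. The group $\Pi$ acts on $R$ and preserves Gelfand–Kirillov dimension. So $\operatorname{Div}(R)$ is a permutation module, and the map $a\mapsto[R/Ra]$ is equivariant. Lemmas 7.1 and 7.2 give an exact sequence of $\Pi$-modules
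$$0\to\hat T\to M\to\operatorname{Div}(R)\to0.$$

By the first description, $M=P\oplus P'$ as $\Pi$-modules, where $P$ is spanned by finitely many orbits and contains $\hat T$. Then $I=P/\hat T$ is a finitely generated direct summand of $\operatorname{Div}(R)$. It lies in the span of finitely many orbits of basis elements, and it is a direct summand of that span. Saltman's criterion applies. ∎

### 7.3. Proof of (b)

We use three known results.

* A torus split by a Galois extension with group $\Pi$ is stably rational if and only if there is an exact sequence $0\to\hat T\to P\to P'\to0$ with $P,P'$ permutation $\Pi$-lattices. This is due to Voskresenskii and Endo–Miyata, and holds over any field [Le, Theorem 1.7].
* For abelian $G$, if $\mathbb Q(G)$ is stably rational, then it is rational [Le, Main Theorem and Remark 5.7].
* For abelian $G$, the field $\mathbb Q(G)$ is retract rational if and only if the exponent of $G$ is not divisible by 8 [Sa, Theorem 4.12].

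If $\mathbb Q(G)$ is rational, then NNP holds for the regular representation by (2.2). So it suffices to assume NNP for some faithful $U$ and to prove that $\mathbb Q(G)$ is stably rational.

Let $G_\ell$ be the Sylow $\ell$-subgroup of $G$, and let $q_\ell$ be its exponent. Let $T_\ell$ be the quotient by $G_\ell$ of the torus of units of the group algebra of $G_\ell$. Over $\mathbb Q$, its function field is $\mathbb Q(G_\ell)$. Over any field of characteristic different from $\ell$, its character lattice is
$$\ker\big(\mathbb Z[\hat G_\ell]\to\hat G_\ell\big).$$
The Galois group acts on this lattice through the cyclotomic character with values in $(\mathbb Z/q_\ell)^\times$.

By (2.4), there are $a,b$ such that $U/G\times\mathbb A^a$ is birational to
$$T=\prod_\ell T_\ell\times\mathbb G_m^b.$$
By (2.2) and (2.3), $E(T)\cong F_{\dim T}(\mathbb Q)$. By part (a), $T$ is retract rational. Retract rationality is a stable birational invariant, so $\mathbb Q(G)$ is retract rational, and $q_2$ divides $4$. Consequently every group $(\mathbb Z/q_\ell)^\times$ is cyclic.

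Apply Proposition 5.1(1) with $k=\mathbb Q$, $X=T$, $Y$ an affine space and $\Gamma=1$. Here $S=\mathbb Z[1/N]$ for some $N$. So $T_{\mathbb F_p}$ is stably rational over $\mathbb F_p$ for all large primes $p$.

Fix $\ell$. By Dirichlet's theorem, we can choose such a prime $p$ that generates $(\mathbb Z/q_\ell)^\times$ and is congruent to $1$ modulo $q_{\ell'}$ for all $\ell'\ne\ell$. The tori $T_{\ell'}$ then split over $\mathbb F_p$. Hence $T_\ell$ is stably rational over $\mathbb F_p$.

The Galois groups of $\mathbb F_p$ and of $\mathbb Q$ both act on $\hat T_\ell$ through the whole group $(\mathbb Z/q_\ell)^\times$. By the lattice criterion, $T_\ell$ is stably rational over $\mathbb Q$. This holds for every $\ell$, so $T$, and hence $\mathbb Q(G)$, is stably rational. ∎
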